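\documentclass[a4paper,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\ri}{ri}
\DeclareMathOperator{\lin}{span}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\newcommand{\tF}{\widetilde{F}}

\begin{document}

\title[Finite-dimensional faces and $\ell_\infty$-sums]{Plasticity of the unit ball of spaces with finite-dimensional faces and of $\ell_\infty$-sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
\noindent Suppose that each unit vector of a Banach space $Y$ lies in a finite-dimensional face of the unit ball. We prove that every non-expansive bijection from the unit ball of any Banach space onto the unit ball of $Y$ is an isometry. The same holds when $Y$ is the trace class, or an arbitrary $\ell_1$-sum of spaces of these two kinds. We also prove that the $\ell_\infty$-sum of any family of strictly convex Banach spaces has a plastic unit ball.
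\end{abstract}

\section{Introduction}

A map between metric spaces is \emph{non-expansive} if it increases no distance. Following S.~A.~Naimpally, Z.~Piotrowski and E.~J.~Wingler \cite{NPW}, a metric space is said to be \emph{plastic} if isometries are its only non-expansive self-bijections. Totally bounded spaces have this property. In 2016, B.~Cascales, V.~Kadets, J.~Orihuela and E.~J.~Wingler \cite{CKOW} proved it for unit balls of strictly convex Banach spaces and asked about unit balls in general. The answer is now known to be negative: M.~J.~Colbrook and S.~Sadeghi \cite{CS} presented a non-expansive bijection from the unit ball of $\ell_1$ onto that of $c_0$, and derived from it a separable space with a non-plastic unit ball. What remains is to find out which geometric conditions force plasticity. Two lines of positive results have developed, and we take up the problem left open at the end of each.

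The first line concerns spaces with small faces. Let us call a Banach space $Y$ \emph{rigid} if, for every Banach space $X$, every non-expansive bijection $B_X\to B_Y$ is an isometry. A rigid space has a plastic unit ball. O.~Zavarzina \cite{Z} proved that finite-dimensional spaces, strictly convex spaces and $\ell_1$ are rigid, the plasticity for $\ell_1$ having been obtained in \cite{KZ16}. V.~Kadets and O.~Zavarzina \cite{KZ18} added $\ell_1$-sums of strictly convex spaces. C.~Angosto, V.~Kadets and O.~Zavarzina \cite{AKZ} added the spaces whose unit sphere is a union of finite-dimensional \emph{polyhedral} faces. These results do not reach infinite-dimensional spaces with round faces. The basic example is the trace class, the non-commutative counterpart of $\ell_1$, whose unit ball has Euclidean balls among its faces.

The second line concerns supremum norms. N.~Leo \cite{Leo} settled the case of $c$, and that of $c_0$ under a continuity assumption which J.~Tang \cite{Tang} later removed. M.~Fakhoury \cite{Fak} treated some $C(K)$ spaces. R.~Haller, N.~Leo and O.~Zavarzina \cite{HLZ} proved plasticity for the $\ell_\infty$-sum of two strictly convex spaces. For finitely many summands, K.~A.~Kurik \cite{K25} showed that a non-expansive bijection is an isometry if it preserves extreme points. In 2026, R.~Haller and N.~Leo \cite{HL} settled the real space $\ell_\infty$, leaving aside $\ell_\infty(\Gamma)$ for uncountable $\Gamma$. To our knowledge, no infinite $\ell_\infty$-sum with infinite-dimensional summands has been treated.

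In this paper, we remove polyhedrality from the theorem of \cite{AKZ}. We also allow infinite-dimensional faces, as long as each vector can be reached along a geodesic through finite-dimensional ones (Theorem \ref{main1}). The resulting class contains all the rigid spaces listed above, all $\ell_1$-sums of finite-dimensional spaces, the trace class, and the predual of every atomic von Neumann algebra (Theorem \ref{examples}). We then prove that the unit ball of an $\ell_\infty$-sum of strictly convex spaces is plastic, with no restriction on the number of summands or on their dimensions (Theorem \ref{main2}).

The proofs in \cite{Leo} use the fact that a non-expansive surjection respects coverings by balls, and this reveals the linear isometry with which the map must coincide. For $c$ and $c_0$, a covering by two unit balls singles out a coordinate axis. No such covering is available in our spaces. Instead, we take a point lying in two unit balls and join it to the centre of one of them. The image of this segment has to cross a cone on which the inverse map is already known. This is the common step of both proofs. In the first, it is followed by a covering of a face with smaller copies of itself. Induction on the dimension of faces, together with invariance of domain, was used earlier in \cite{AKZ}. In the second proof, testing with vectors supported on one coordinate, and trapping a coordinate between two balls, are adapted from \cite{Leo}.

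\section{Preliminaries and notation}

All spaces are real; a complex space is regarded as a real one. We write $B_X$ and $S_X$ for the closed unit ball and the unit sphere of $X$. Whenever $F\colon B_X\to B_Y$ is a non-expansive bijection, $G$ denotes its inverse. The following theorem is proved in \cite[Theorem 2.3]{CKOW} for $X=Y$ and in \cite{Z} in general.

\begin{theorem}\label{basic}
Let $F\colon B_X\to B_Y$ be a non-expansive bijection. Then
\begin{enumerate}[1)]
\item $F(0)=0$ and $G(S_Y)\subset S_X$;
\item if $y\in\ext B_Y$, then $G(y)\in\ext B_X$ and $G(ty)=tG(y)$ for all $t\in[-1,1]$.
\end{enumerate}
\end{theorem}

We also need the theorem of P.~Mankiewicz.

\begin{theorem}[\cite{Man}]\label{Man}
An isometric bijection between two convex subsets of normed spaces, each with non-empty interior, extends to an affine isometric bijection between the spaces.
\end{theorem}

The next lemma is known; see \cite[Lemma 2.5]{CKOW}, and \cite{K26} for a much stronger statement. We include a short proof by the smooth point method of T.~Figiel \cite{Fig}.

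\begin{lemma}\label{homog}
Let $F\colon B_X\to B_Y$ be a non-expansive bijection such that $G(ty)=tG(y)$ for all $y\in S_Y$ and $t\in[-1,1]$. Then $F$ extends to a linear isometry of $X$ onto $Y$.
\end{lemma}
\begin{proof}
By Theorem \ref{basic}, $F$ preserves norms. Extend it by homogeneity to a non-expansive bijection $X\to Y$. Let $x\ne x'$ and $E=\lin\{x,x'\}$. Take a smooth point $v$ of $S_E$ with supporting functional $\varphi\in S_{E^*}$, and take $\psi\in S_{Y^*}$ with $\psi(F(v))=1$. For $z\in E$ and $t>0$, comparison of $F(z)$ with $F(\pm tv)=\pm tF(v)$ gives
\[t-\|tv-z\|\leq\psi(F(z))\leq\|tv+z\|-t.\]
Both sides tend to $\varphi(z)$ as $t\to\infty$. Hence $\|F(x)-F(x')\|\geq\varphi(x-x')$. Smooth points are dense in $S_E$, so the right-hand side can be made arbitrarily close to $\|x-x'\|$. Thus $F$ is an isometry, and it is linear by Theorem \ref{Man}.
\end{proof}

A \emph{face} of $B_Y$ is a non-empty convex set $C\subset S_Y$ such that $v,w\in C$ whenever $v,w\in B_Y$ and $\lambda v+(1-\lambda)w\in C$ for some $\lambda\in(0,1)$. The smallest face containing a unit vector $b$ is
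\[\Phi(b)=\{x\in B_Y: b+\varepsilon(b-x)\in B_Y\text{ for some }\varepsilon>0\}.\]

Let $C$ be a finite-dimensional face. We denote its relative interior by $\ri C$ and its relative boundary by $\partial C$. Each point of $\partial C$ lies in a face of smaller dimension contained in $\partial C$. We have $C=\aff C\cap B_Y$, so $C$ is compact and $0\notin\aff C$. Put $V=\lin C$ and $K=[0,\infty)C$, and let $\psi$ be the linear functional on $V$ that equals one on $C$. Then
\begin{equation}\label{level}
sC=\{v\in V:\psi(v)=s,\ \|v\|\leq s\}\qquad(s\geq0).
\end{equation}

\begin{lemma}\label{cone}
With this notation, the following hold.
\begin{enumerate}[1)]
\item If $v,w\in Y$, $v+w\in K$ and $\|v+w\|=\|v\|+\|w\|$, then $v,w\in K$.
\item If $p,q\in C$, $z\in Y$, $\|z-p\|\leq1-s$ and $\|z+q\|\leq1+s$, then $z\in V$ and $\psi(z)=s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item 1) is the definition of a face, after normalisation. For item 2), note that $p+q=(p-z)+(z+q)$ lies in $K$ and has norm two. So $\|p-z\|=1-s$, and $p-z\in K$ by item 1).
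\end{proof}

Call a vector $z\in Y$ \emph{finite} if the set
\[I(z)=\{v\in Y:\|v\|+\|z-v\|=\|z\|\}\]
is finite-dimensional. A unit vector $b$ is finite exactly when it lies in a finite-dimensional face. Indeed, one direction is item 1) above, and for the other, each point of $\Phi(b)$ has a positive multiple in $I(b)$. We say that $Y$ has \emph{property} (F) if every $y\in Y$ is the sum of a series $\sum y_n$ such that $\sum\|y_n\|=\|y\|$ and all partial sums are finite vectors.

We use two consequences of Brouwer's theorems. A convex set that admits a continuous injection into $\mathbb{R}^k$ has dimension at most $k$. A continuous map between two $k$-dimensional compact convex sets is surjective if it takes the relative boundary homeomorphically onto the relative boundary.

Finally, in a strictly convex space,
\begin{equation}\label{sc}
\|z-p\|\leq\alpha,\quad\|z-q\|\leq\beta,\quad\|p-q\|=\alpha+\beta>0\quad\Longrightarrow\quad z=\frac{\beta p+\alpha q}{\alpha+\beta}.
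\end{equation}

\section{Spaces with finite-dimensional faces}

Let $X$ and $Y$ be arbitrary Banach spaces, and fix a non-expansive bijection $F\colon B_X\to B_Y$. Call a finite-dimensional face $C$ of $B_Y$ \emph{regular} if $G(C)$ is a face of $B_X$ and there is a linear map $L\colon\lin C\to X$ with
\[G(ty)=tLy\qquad(y\in C,\ t\in[-1,1]).\]
Our aim is to show that all finite-dimensional faces are regular. For faces of dimension zero this is Theorem \ref{basic}. So we fix a face $C$ of dimension $k\geq1$ and assume that all faces of smaller dimension are regular. In particular,
\begin{equation}\label{bdry}
G(tc)=tG(c)\qquad(c\in\partial C,\ t\in[-1,1]).
\end{equation}
Let $V$, $K$ and $\psi$ be as in the previous section. Everything we prove about $C$ applies to $-C$ as well.

We begin with the crossing argument described in the introduction.

\begin{lemma}\label{cross}
Let $y\in\ri C$ and $q\in C$. Suppose that a non-zero $d\in B_X$ is within distance one of both $G(y)$ and $G(-q)$. Then $G(y)+\tau d\in G(\partial C)$ for some $\tau>0$.
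\end{lemma}
\begin{proof}
For $s\in[0,1]$ put $x_s=sG(y)+(1-s)d$. Then $\|x_s-G(y)\|\leq1-s$ and $\|x_s-G(-q)\|\leq2s+(1-s)=1+s$. By Lemma \ref{cone}, the path $F(x_s)$ lies in $V$, and $\psi(F(x_s))=s$.

The point $F(x_0)=F(d)$ is non-zero and $\psi$ vanishes on it, so it lies outside the closed cone $K$. The point $F(x_1)=y$ lies in the interior of $K$ relative to $V$. Hence the path meets the boundary of $K$ at some $s\in(0,1)$. This means that $F(x_s)=sc$ with $c\in\partial C$. By \eqref{bdry}, $x_s=sG(c)$, and we take $\tau=(1-s)/s$.
\end{proof}

The first application shows that $G(\partial C)$ surrounds $G(y)$.

\begin{lemma}\label{segment}
For all $y\in\ri C$ and $c\in\partial C$ there is $c'\in\partial C$ such that $G(y)$ is an interior point of the segment $[G(c),G(c')]$.
\end{lemma}
\begin{proof}
The vector $d=(G(y)-G(c))/2$ is non-zero. It is the midpoint of $G(y)$ and $G(-c)=-G(c)$, so it is within distance one of both. Apply Lemma \ref{cross} with $q=c$.
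\end{proof}

Fix $y\in\ri C$, and put $b=G(y)$ and $C'=\Phi(b)$. By the last lemma, $G(\partial C)\subset C'$. The same lemma shows that $G(\ri C)$ lies in the convex hull of $G(\partial C)$. Therefore $G(C)\subset C'$.

\begin{lemma}\label{dim}
The face $C'$ has dimension $k$, and $F$ maps $\partial C'$ homeomorphically onto $\partial C$.
\end{lemma}
\begin{proof}
Put $b'=G(-y)$. Lemma \ref{segment}, applied to $-C$, shows that $G(\partial C)\subset\Phi(-b')$. Since $b$ is a convex combination of points of $G(\partial C)$, we get $b\in\Phi(-b')$. Thus $-b'=\delta b+(1-\delta)w$ for some $\delta\in(0,1)$ and $w\in B_X$.

Consider the convex set
\[M=\{d\in B_X:\|d-b\|\leq1,\ \|d-b'\|\leq1\},\]
which contains zero. If $x\in C'$ and $\varepsilon>0$ is small enough, then $d=\varepsilon(x-b)$ belongs to $M$. Indeed, $b-d\in B_X$ by the definition of $\Phi(b)$, and
\[d-b'=\varepsilon x+(\delta-\varepsilon)b+(1-\delta)w\in B_X.\]
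By Lemma \ref{cone} with $s=0$, $F$ maps $M$ into the $k$-dimensional space $\ker\psi$. As $F$ is continuous and injective, $\dim M\leq k$. Hence $\dim C'\leq k$. In particular, $C'$ is compact and $b\in\ri C'$.

Let $c\in\partial C$, and choose a face $D$ with $c\in D\subset\partial C$. Since $D$ is regular, $G(D)$ is a face of $B_X$. It does not contain $b$, so it contains no point of $\ri C'$. Thus $G(c)\in\partial C'$.

Conversely, let $x\in\partial C'$. Lemma \ref{cross}, with $q=y$ and $d=\varepsilon(x-b)$, shows that the ray from $b$ through $x$ meets $G(\partial C)$. This ray meets $\partial C'$ only at $x$, so $x\in G(\partial C)$.

We have proved that $F$ is a continuous bijection of the compact set $\partial C'$ onto $\partial C$. It is therefore a homeomorphism. Spheres of different dimensions are not homeomorphic, so $\dim C'=k$.
\end{proof}

Next we pass from the boundary to the whole face, and then to the cone below it.

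\begin{lemma}\label{onto}
For every $s\in(0,1]$ we have $F(sC')=sC$.
\end{lemma}
\begin{proof}
The set $G(C)=C'\cap F^{-1}(C)$ is compact, so $G$ is continuous on $C$. It maps $C$ into $C'$ and $\partial C$ homeomorphically onto $\partial C'$. Hence $G(C)=C'$, which is the case $s=1$.

Let $0<s<1$ and $x\in C'$. The unit vector $F(x)\in C$ is the sum of $F(sx)$ and $F(x)-F(sx)$, whose norms are at most $s$ and $1-s$. By Lemma \ref{cone}, $F(sx)\in sC$. By \eqref{bdry} and Lemma \ref{dim}, $F$ maps $s\partial C'$ homeomorphically onto $s\partial C$. So $F(sC')=sC$.
\end{proof}

It remains to prove linearity, and here we use coverings. For $0<r<1$, an \emph{$r$-copy} of $C$ is a translate of $rC$ contained in $C$. Since $C=(1-r)C+rC$, the cancellation law for compact convex sets shows that the $r$-copies are exactly the sets $z+rC$ with $z\in(1-r)C$. We use the same term for $C'$.

\begin{lemma}\label{copies}
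If $0<r<1$ and $x\in(1-r)C'$, then $F(x+rC')=F(x)+rC$. Consequently, $F$ induces a bijection between the $r$-copies of $C'$ and the $r$-copies of $C$.
\end{lemma}
\begin{proof}
Put $Q'=x+rC'$ and $Q=F(x)+rC$. For $v\in Q'$, Lemma \ref{onto} shows that $F(v)-F(x)$ lies in $V$ and that $\psi$ takes the value $r$ on it. Its norm is at most $\|v-x\|=r$. By \eqref{level}, $F(Q')\subset Q$. So $F$ takes every copy into a copy with the same ratio.

Normalise the Lebesgue measures on $\aff C'$ and $\aff C$ so that $C'$ and $C$ have measure one, and denote the second measure by $\mu$. By the Vitali covering theorem, $C'\setminus Q'$ is, up to a null set, a disjoint union of countably many copies of $C'$. Their ratios $r_n$ satisfy $\sum r_n^k=1-r^k$. The map $F\colon C'\to C$ is Lipschitz, so it takes null sets to null sets. It is also surjective. Hence $C$ is covered by $F(Q')$, a null set, and copies of $C$ with ratios $r_n$. It follows that
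\[\mu(F(Q'))\geq1-\sum r_n^k=r^k=\mu(Q).\]
A compact subset of $Q$ of full measure is all of $Q$, so $F(Q')=Q$. The last assertion follows because $F$ maps $(1-r)C'$ bijectively onto $(1-r)C$.
\end{proof}

We can now complete the induction.

\begin{lemma}\label{regular}
The face $C$ is regular. Hence all finite-dimensional faces of $B_Y$ are regular.
\end{lemma}
\begin{proof}
Give $\aff C$ the metric of the norm whose unit ball is $C-C$, and give $\aff C'$ the metric defined in the same way by $C'-C'$. Two points of $\aff C$ are at distance at most $r$ exactly when they lie in a common translate of $rC$, and similarly for $C'$.

Let $x_0\in\ri C'$, so that $F(x_0)\in\ri C$. Choose an $r_0$-copy $Q'$ with $x_0$ in its relative interior, and put $Q=F(Q')$. For $r_0$ small enough and all $r\leq r_0$, every translate of $rC'$ in $\aff C'$ that meets $Q'$ lies in $C'$, and every translate of $rC$ in $\aff C$ that meets $Q$ lies in $C$. Both $Q'$ and $Q$ have diameter $r_0$. By Lemma \ref{copies}, $F\colon Q'\to Q$ is then an isometric bijection for the new metrics. By Theorem \ref{Man}, it is affine.

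Thus $F$ is locally affine on the connected set $\ri C'$, and so it is affine on $C'$. Let $T\colon\lin C'\to V$ be its linear extension, which is bijective. For $x\in(1-r)C'$ with $0<r<1$, Lemma \ref{copies} gives
\[F(x)+rC=F(x+rC')=Tx+rC,\]
whence $F(x)=Tx$. So, with $L=T^{-1}$, we have $G(tz)=tLz$ for $z\in C$ and $t\in[0,1]$.

Applying this to $-C$, we obtain a linear map $L'$ on $V$ with $G(tz)=tL'z$ for $z\in C$ and $t\in[-1,0]$. By \eqref{bdry}, $L$ and $L'$ agree on $\partial C$. This set spans $V$, so $L=L'$. Finally, $G(C)=C'$ is a face.
\end{proof}

The main result of this section follows.

\begin{theorem}\label{main1}
Let $Y$ be a Banach space with property \textup{(F)}, and let $X$ be any Banach space. Then every non-expansive bijection $F\colon B_X\to B_Y$ extends to a linear isometry of $X$ onto $Y$.
\end{theorem}
\begin{proof}
Let $y\in S_Y$. Write $y=\sum y_n$ as in property (F), with partial sums $z_n$. Since $\sum\|y_n\|=\|y\|$, we have $\|z_{n+1}\|=\|z_n\|+\|y_{n+1}\|\leq1$. The vector $z_{n+1}$ lies in the cone over a finite-dimensional face, unless it is zero. By Lemma \ref{cone}, $z_n$ and $y_{n+1}$ lie in the same cone. Lemma \ref{regular} therefore gives
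\[\|G(z_{n+1})-G(z_n)\|=\|G(y_{n+1})\|=\|y_{n+1}\|,\qquad G(tz_n)=tG(z_n)\]
for all $t\in[-1,1]$. So $G(z_n)$ converges to some $x\in B_X$. By continuity, $F(tx)=\lim tz_n=ty$. Hence $G(ty)=tG(y)$, and Lemma \ref{homog} applies.
\end{proof}

\begin{theorem}\label{examples}
The following Banach spaces have property \textup{(F)}. Hence they are rigid, and their unit balls are plastic.
\begin{enumerate}[1)]
\item Every space whose unit sphere is a union of finite-dimensional faces.
\item The space of trace class operators between any two Hilbert spaces, real or complex.
\item The $\ell_1$-sum of any family of spaces with property \textup{(F)}.
\end{enumerate}
In particular, this applies to the predual of every atomic von Neumann algebra.
\end{theorem}
\begin{proof}
In case 1), every vector is finite.

In case 2), we use the Schmidt decomposition as the series. It suffices to show that an operator $z$ of finite rank is a finite vector. Let $z=u|z|$ be its polar decomposition, and let $v\in I(z)$. From
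\[\|v\|+\|z-v\|=\|z\|=\re\tr(u^*v)+\re\tr(u^*(z-v))\]
we get $\re\tr(u^*v)=\|v\|$. If $v=\sum s_n\langle\cdot,\xi_n\rangle\eta_n$ is a Schmidt decomposition with all $s_n>0$, this says that $\sum s_n\re\langle\eta_n,u\xi_n\rangle=\sum s_n$. So $u\xi_n=\eta_n$ for every $n$. Thus all $\xi_n$ lie in the initial space of $u$, and all $\eta_n$ in its final space. Both spaces are finite-dimensional, and therefore so is $I(z)$.

In case 3), a vector has countably many non-zero coordinates. Expand each of them in a series as in (F), and list all the terms in one sequence, keeping the order within each series. A partial sum $z$ has finitely many non-zero coordinates $z_\gamma$, each of them a finite vector. Since $I(z)$ is the product of the sets $I(z_\gamma)$, the vector $z$ is finite.

The predual of an atomic von Neumann algebra is an $\ell_1$-sum of trace classes.
\end{proof}

\section{$\ell_\infty$-sums of strictly convex spaces}

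Let $X$ and $Y$ be the $\ell_\infty$-sums of families $(X_i)_{i\in J}$ and $(Y_\gamma)_{\gamma\in\Gamma}$ of non-zero strictly convex Banach spaces. Fix a non-expansive bijection $F\colon B_X\to B_Y$. We identify each summand with its canonical copy in the sum. The extreme points of the two balls are the elements whose coordinates all have norm one. Property (F) need not hold here, but the crossing argument still works. We use it to find a linear isometry that agrees with $F$ on extreme points, and then we show that the two maps agree everywhere.

Fix $u\in\ext B_Y$ and $\gamma\in\Gamma$. For $v\in B_{Y_\gamma}$, let $u[v]$ denote $u$ with its $\gamma$-th coordinate replaced by $v$. Put
\[b=G(u[0]),\qquad a(\eta)=G(u[\eta])\quad(\eta\in S_{Y_\gamma}).\]
By Theorem \ref{basic}, $a(\eta)$ is extreme and $G(t\,u[\eta])=ta(\eta)$ for $t\in[-1,1]$. The counterpart of Lemma \ref{cross} reads as follows.

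\begin{lemma}\label{cross2}
Let $v\in B_{Y_\gamma}$. Suppose that a non-zero $d\in B_X$ is within distance one of both $b$ and $G(-u[v])$. Then $b+\tau d=a(\eta')$ for some $\tau>0$ and $\eta'\in S_{Y_\gamma}$.
\end{lemma}
\begin{proof}
Put $x_s=sb+(1-s)d$ for $s\in[0,1]$. As before, $F(x_s)$ is within $1-s$ of $u[0]$ and within $1+s$ of $-u[v]$. By \eqref{sc}, $F(x_s)_\delta=su_\delta$ for all $\delta\ne\gamma$. The continuous function $s\mapsto\|F(x_s)_\gamma\|-s$ is positive at $0$, because $F(d)\ne0$, and it equals $-1$ at $1$. At a zero $s\in(0,1)$ of this function we have $F(x_s)=s\,u[\eta']$ for a unit vector $\eta'$. So $x_s=sa(\eta')$.
\end{proof}

Applied to vectors with one non-zero coordinate, this identifies the summand of $X$ that corresponds to $Y_\gamma$.

\begin{lemma}\label{index}
There is an index $i\in J$ with the following properties.
\begin{enumerate}[1)]
\item All the points $a(\eta)$ have the same $j$-th coordinate for each $j\ne i$.
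\item The map $g\colon\eta\mapsto a(\eta)_i$ is an odd bijection of $S_{Y_\gamma}$ onto $S_{X_i}$.
\item $F(B_{X_i})\subset Y_\gamma$.
\item The inverse of $g$ extends to a linear isometry of $X_i$ onto $Y_\gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\eta$, and let $i$ be any index with $b_i\ne a(\eta)_i$. There is one, since $G$ is injective. The vector $d=(b_i-a(\eta)_i)/2\in X_i$ is within distance one of $b$ and of $-a(\eta)=G(-u[\eta])$. By Lemma \ref{cross2}, $b+\tau d=a(\eta')$ is an extreme point. So $\|b_j\|=1$ for all $j\ne i$. Moreover, $b_i$ lies strictly between the distinct unit vectors $a(\eta)_i$ and $a(\eta')_i$, so $\|b_i\|<1$. Thus $i$ is the only index with $\|b_i\|<1$, and it does not depend on $\eta$. Every $a(\eta)$ therefore agrees with $b$ outside $i$, which proves 1).

Repeat this with $-u$ in place of $u$, and put $b'=G(-u[0])$. The points $a(\eta)$ are replaced by their negatives, so we arrive at the same index $i$, and $\|b_i'\|<1$. Hence every sufficiently small $d\in X_i$ is within distance one of $b$ and $b'$. By Lemma \ref{cross2}, every ray in $X_i$ starting at $b_i$ meets the range of $g$. Such a ray meets $S_{X_i}$ exactly once, so $g$ is onto. It is injective by 1). Since $\|a(\eta)-a(-\eta)\|\geq2$, item 1) and strict convexity give $g(-\eta)=-g(\eta)$. This proves 2).

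Any $d\in B_{X_i}$ can be written as $d=tg(\eta)$ with $t\in[0,1]$. It is within distance one of $a(\eta)$ and of $-a(-\eta)$. So for $\delta\ne\gamma$, the coordinate $F(d)_\delta$ is within distance one of $u_\delta$ and of $-u_\delta$. By \eqref{sc} it is zero, which proves 3).

For $w\in B_{X_i}$, let $x(w)$ be $b$ with its $i$-th coordinate replaced by $w$. The map $h(w)=F(x(w))_\gamma$ is non-expansive. If $w=tg(\eta)$ with $t\in[-1,1]$, then $x(w)$ is at distance $1-t$ from $a(\eta)$ and $1+t$ from $a(-\eta)$. By \eqref{sc}, $h(tg(\eta))=t\eta$. So $h$ is a bijection of $B_{X_i}$ onto $B_{Y_\gamma}$, and Lemma \ref{homog} gives 4).
\end{proof}

Keep $u$ fixed and let $\gamma$ vary. Denote the index given by Lemma \ref{index} by $\sigma(\gamma)$, and the isometry in item 4) by $A_\gamma$.

\begin{lemma}\label{perm}
The map $\sigma\colon\Gamma\to J$ is a bijection, and $A_\gamma\big(G(v)_{\sigma(\gamma)}\big)=v_\gamma$ for all $v\in\ext B_Y$ and $\gamma\in\Gamma$.
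\end{lemma}
\begin{proof}
Since $F$ vanishes only at zero, item 3) of Lemma \ref{index} shows that $\sigma$ is injective. Suppose that some $j$ is not in its range, and consider the unit vector $w=G(u)_j\in X_j$. Let $\gamma\in\Gamma$, and let $u'$ be $u$ with the sign of its $\gamma$-th coordinate changed. By item 1), $G(u')_j=w$. So $w$ is within distance one of $G(u)$ and $G(u')$, and $F(w)_\gamma$ is within distance one of $u_\gamma$ and $-u_\gamma$. Hence $F(w)_\gamma=0$ for every $\gamma$, which contradicts $w\ne0$.

Now fix $v$ and $\gamma$. Put $i=\sigma(\gamma)$, and let $v'$ be $u$ with its $\gamma$-th coordinate replaced by $v_\gamma$. The vector $d=(G(v)_i-G(v')_i)/2\in X_i$ is within distance one of $G(v)$ and of $-G(v')=G(-v')$. So $F(d)_\gamma$ is within distance one of $v_\gamma$ and $-v_\gamma$, and it must be zero. By item 3), $F(d)=0$, that is, $d=0$. Thus $A_\gamma(G(v)_i)=A_\gamma(G(v')_i)=v_\gamma$.
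\end{proof}

Define a surjective linear isometry $A\colon X\to Y$ by $(Ax)_\gamma=A_\gamma x_{\sigma(\gamma)}$, and put $\tF=F\circ A^{-1}$ on $B_Y$. This is a non-expansive bijection of $B_Y$ onto itself. By the last lemma and Theorem \ref{basic}, it fixes $tv$ for all $v\in\ext B_Y$ and $t\in[-1,1]$. We have to show that $\tF$ is the identity. For the real space $\ell_\infty$, the corresponding step is a theorem of Fakhoury \cite{Fak}.

Given $x\in B_Y$, we write $x_\gamma=s_\gamma w_\gamma$, where $s_\gamma=\|x_\gamma\|$ and $w\in\ext B_Y$. If $x_\gamma=0$, the unit vector $w_\gamma$ is chosen arbitrarily.

\begin{lemma}\label{trap}
Let $x\in B_Y$ and $\gamma\in\Gamma$.
\begin{enumerate}[1)]
\item $\|\tF(x)_\gamma\|\leq s_\gamma$.
\item If $\|\tF(x)_\gamma\|=1$, then $\tF(x)_\gamma=x_\gamma$.
\item If $\tF$ has a fixed point $p$ with $p_\gamma=w_\gamma$ and $\|x-p\|\leq1-s_\gamma$, then $\tF(x)_\gamma=x_\gamma$.
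\end{enumerate}
\end{lemma}
\begin{proof}
Write $\tF(x)_\gamma=t\eta$ with $t\geq0$ and $\|\eta\|=1$. Let $v$ be $w$ with its $\gamma$-th coordinate replaced by $-\eta$. As $v$ is a fixed point,
\[1+t\leq\|\tF(x)-v\|\leq\|x-v\|\leq\max\{1,\|x_\gamma+\eta\|\}\leq1+s_\gamma.\]
This gives 1). If $t=1$, then $\|x_\gamma+\eta\|=2$, and strict convexity gives 2). In 3), the coordinate $\tF(x)_\gamma$ is within $s_\gamma$ of zero and within $1-s_\gamma$ of $w_\gamma$, so \eqref{sc} applies.
\end{proof}

To use item 3), we need more fixed points. For $0\leq c<1$, put
\[Z_c=\{z\in B_Y:\|z_\gamma\|\in[0,c]\cup\{1\}\text{ for all }\gamma\in\Gamma\}.\]

\begin{lemma}\label{twolevel}
The map $\tF$ fixes every point of $Z_0$.
\end{lemma}
\begin{proof}
By continuity, it is enough to show that $\tF$ fixes every $z$ whose coordinates have norms in $\{h,1\}$, where $0<h<1$. Write $z_\gamma=\|z_\gamma\|v_\gamma$ with $v\in\ext B_Y$, and put $z'=(1+h)v-z$. Thus $z'$ is obtained from $z$ by interchanging the two levels $h$ and $1$.

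Let $x=\tF^{-1}(z)$. By item 1) of Lemma \ref{trap}, $s_\gamma\geq h$ for all $\gamma$. Since $w$ is a fixed point, $\|z-w\|\leq\|x-w\|\leq1-h$. If $\|z_\gamma\|=h$, this and \eqref{sc} give $z_\gamma=hw_\gamma$, so $w_\gamma=v_\gamma$. If $\|z_\gamma\|=1$, then $x_\gamma=v_\gamma$ by item 2). In both cases $x_\gamma$ lies on the segment $[hv_\gamma,v_\gamma]$. The same is true of $x'=\tF^{-1}(z')$. Hence $\|x-x'\|\leq1-h$.

It follows that $\tF((x+x')/2)$ is within $(1-h)/2$ of both $z$ and $z'$. In every coordinate, $z$ and $z'$ are at distance $1-h$. By \eqref{sc}, $\tF((x+x')/2)=(1+h)v/2$. This is a fixed point, so $x+x'=(1+h)v=z+z'$ by injectivity. If $\|z_\gamma\|=h$, then $\|z_\gamma'\|=1$ and $x_\gamma'=z_\gamma'$, whence $x_\gamma=z_\gamma$. The other coordinates were settled above, so $x=z$.
\end{proof}

The gap between $c$ and $1$ can now be halved repeatedly.

\begin{lemma}\label{halve}
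Let $0\leq c<1$ and $c'=(1+c)/2$. If $\tF$ fixes every point of $Z_c$, then it fixes every point of $Z_{c'}$.
\end{lemma}
\begin{proof}
By continuity, it is enough to consider a point $z$ whose coordinates have norms in $[0,c')\cup\{1\}$. Let $x=\tF^{-1}(z)$, and define $p\in Z_c$ by
\[p_\delta=\begin{cases}x_\delta,&s_\delta\leq c,\\ cw_\delta,&c<s_\delta\leq c',\\ w_\delta,&s_\delta>c'.\end{cases}\]
Then $\|x-p\|\leq1-c'$, and so $\|z-p\|\leq1-c'$.

Fix $\gamma$. If $\|z_\gamma\|=1$, then $x_\gamma=z_\gamma$ by item 2) of Lemma \ref{trap}. Otherwise $\|z_\gamma\|<c'$. Then $p_\gamma$ cannot be a unit vector, so $s_\gamma\leq c'$. Replace the $\gamma$-th coordinate of $p$ by $w_\gamma$. The new point lies in $Z_c$ and is within $1-s_\gamma$ of $x$. By item 3) of Lemma \ref{trap}, $z_\gamma=x_\gamma$. Hence $x=z$.
\end{proof}

This brings us to the second main result.

\begin{theorem}\label{main2}
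Let $X$ and $Y$ be $\ell_\infty$-sums of arbitrary families of strictly convex Banach spaces. Then every non-expansive bijection $F\colon B_X\to B_Y$ extends to a linear isometry of $X$ onto $Y$. In particular, $B_Y$ is plastic.
\end{theorem}
\begin{proof}
By Lemmas \ref{twolevel} and \ref{halve}, $\tF$ fixes every point of $Z_c$ for $c=1-2^{-n}$, $n=0,1,2,\dots$. The union of these sets contains the open unit ball. So $\tF$ is the identity, and $F$ is the restriction of $A$.
\end{proof}

\end{document}
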